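# How much past does a forecast need? Dimension, chaos and spin-up time

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the equations of a system are unknown, forecasts must be extracted from its recorded history. Kac's lemma suggests that the record has to be exponentially long in the dimension of the attractor, with or without chaos. We show that, for systems which reach their statistical state in a bounded time, this is a limitation of the method of analogues and not of prediction. Suppose that there are $N$ variables, that errors grow at most at rate $\lambda$, and that an ensemble of independent variables reaches the invariant measure after a spin-up time $\tau$. For lead time $T$ and root-mean-square error $\epsilon$, put $K=e^{2\lambda(T+\tau)}/\epsilon^2$. For $K\le N$, the record length needed in the worst case satisfies $\ln M\asymp K\ln(eN/K)$. One method attains this bound without knowing the equations or the attractor, and no method does better. The requirement is polynomial in the number of variables and doubly exponential in $\lambda(T+\tau)$.

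## I. Introduction

Many systems can be observed much more easily than they can be modelled. It is therefore important to know how long one must watch a system before one can forecast it.

If the evolution law is given, the growth of initial errors sets the limit. If only a record is given, the law itself must be learned. Cecconi, Cencini, Falcioni and Vulpiani [1] examined the second situation through Kac's lemma. They found that the method of analogues, at relative precision $\epsilon$ on an attractor of dimension $D_A$, requires

$$M\sim\epsilon^{-D_A}\tag{1}$$

observations. They argued that this exponential cost is unrelated to chaos, and that it is shared by every analysis which makes no guess about the dynamics.

Here we determine the cost for arbitrary methods, in the regime that motivates Eq. (1): many variables and moderate precision. The answer is

$$\ln M\asymp K\ln\frac{eN}{K},\qquad K=\frac{e^{2\lambda(T+\tau)}}{\epsilon^2}\le N,\tag{2}$$

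where $\asymp$ means equality up to constant factors. The attractor dimension does not appear, and it may be proportional to $N$. The exponential barrier sets in only when $T+\tau$ reaches about $(\ln N)/2\lambda$.

As in Ref. [1], we assume that the whole state is recorded exactly. We assume no parametric model, no locality of the interactions and no decay of correlations along the record.

Section II reviews earlier work, states the result and describes the forecasting rule. Section III constructs a model on which every method needs the amount of data in Eq. (2). Section IV proves that this amount always suffices. Section V gives two examples, and Sec. VI concludes.

## II. The method of weighted models

Lorenz [2] proposed to forecast by finding a past state close to the present one. Van den Dool [3] showed how hopeless this is for the atmosphere. Later work related return times and analogue distances precisely to dimension [4,5]. Local polynomial fits [6] improve the exponent in Eq. (1), but it stays proportional to $D_A$. Viswanath, Liang and Serkh [7] discuss a horizon $(\ln M)/h$, with $h$ the entropy, and Popovich [8] compares Eq. (1) with the convergence time of a linear observer.

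The closest results come from statistics. Bizeul and Klartag [9] showed that a scalar Lipschitz function can be learned at fixed accuracy from polynomially many independent noisy samples, under Gaussian and certain log-concave laws. Their entropy bounds contain the binomial coefficient that reappears below. Vector-valued maps are treated in Ref. [10] for Gaussian laws, and by Liu [11] for known product laws and independent inputs. These results do not cover a single orbit on an unknown, possibly fractal, attractor. That case, and the sharp dependence on $T$ and $\tau$, are the subject of this paper.

We describe each degree of freedom by a complex number and use the norm

$$|x|^2=\frac1N\sum_{j=1}^N|x_j|^2,\qquad x\in\mathbb C^N .$$

Let $\mathbb B$ be its unit ball. A *system* consists of a compact set $X\subset\mathbb B$, a map $f:X\to X$ and an invariant probability $\mu$. None of them is known to the forecaster. We make two assumptions, with $\kappa\ge1$ and $\lambda\ge0$.

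**(H1) Error growth.** For all $x,y\in X$ and all $t$,
$$|f^t(x)-f^t(y)|\le\kappa e^{\lambda t}|x-y| .$$

**(H2) Spin-up.** There is a probability $\nu$ on $X$ under which the $x_j$ are independent, with $|x_j|\le1$, such that
$$W_2(f^\tau_*\nu,\mu)\le\delta .$$

Here $W_2$ is the least root-mean-square distance between two random states with the given laws. So (H2) says that some ensemble of independent variables, run for $\tau$ steps, reproduces the climate to within $\delta$ per variable. The ensemble is also unknown.

The record is $x(0),\dots,x(M)$, with $x(0)$ distributed according to $\mu$ and $x(t+1)=f(x(t))$. A *method* is any measurable, possibly randomized, function $\hat x$ of the record. Its error at lead time $T\ge1$ is $(\mathbb E|\hat x-x(M+T)|^2)^{1/2}$. For $N,K\ge1$ define

$$\Psi(N,K)=\min(N,K)\bigl(1+|\ln(N/K)|\bigr).$$

This function increases with $K$. It satisfies $\Psi(N,K)\ge1+\ln\max(N,K)$ and $\Psi(N,cK)\le c\Psi(N,K)$ for $c\ge1$. For integer $K$ it is within a factor 2 of $\ln\binom{N+K}{K}$.

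**Theorem.** *Let $0<\epsilon\le1$ and $K=e^{2\lambda(T+\tau)}/\epsilon^2$. There are absolute constants $c,C>0$ with the following properties.*

*(a) One method, depending only on $N$ and $T$, has error at most $\epsilon$ on every system satisfying (H1) and (H2) with $\delta\le\epsilon/(16\kappa e^{\lambda T})$, provided*
$$M\ge T\exp\bigl(C\kappa^4\Psi(N,K)\bigr).$$

*(b) Let $e^\lambda\ge2$ be an integer, $\kappa\ge70$, $\epsilon\le1/200$, $N\ge160000$ and $T\le N$. If*
$$M\le\exp\bigl(c\,\Psi(N,\min(K,N))\bigr),$$
*then every method has error greater than $\epsilon$ on some system satisfying (H1) and (H2) with $\delta=0$.*

For $\lambda$ and $\epsilon$ as in (b) we have $K\ge\max(T,160000)$. If $K\le N$, the conditions on $N$ and $T$ therefore hold automatically, and the two parts give Eq. (2).

The method in (a) compares a fixed list of models with the record and averages their forecasts. We use exponential weighting [12], followed by the standard average over window lengths, as in Ref. [13].

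Let $g_i:\mathbb B\to\mathbb B$ be countably many measurable maps, with weights $\pi_i>0$ and $\sum\pi_i\le1$. Given $z_0,\dots,z_p\in\mathbb B$, let $u_j$ be the average of the points $g_i(z_p)$ with weights proportional to

$$\pi_i\exp\Bigl(-\frac18\sum_{t=p-j}^{p-1}|g_i(z_t)-z_{t+1}|^2\Bigr).$$

The forecast of $z_{p+1}$ is $\hat z=(u_0+\dots+u_p)/(p+1)$.

**Lemma 1.** *For every stationary sequence in $\mathbb B$ and every $i$,*
$$\mathbb E|\hat z-z_{p+1}|^2\le\mathbb E|g_i(z_0)-z_1|^2+\frac{8\ln(1/\pi_i)}{p+1}.\tag{3}$$

*Proof.* Let $u_j'$ be the forecast $u_j$ moved to the start of the record, so that it predicts $z_{j+1}$ from $z_0,\dots,z_j$. Put
$$V_j=\sum_i\pi_i\exp\Bigl(-\frac18\sum_{t<j}|g_i(z_t)-z_{t+1}|^2\Bigr).$$
The function $u\mapsto e^{-|u-y|^2/8}$ is concave where $|u-y|\le2$. Hence $e^{-|u_j'-z_{j+1}|^2/8}\ge V_{j+1}/V_j$. Multiply over $j$, use $V_0\le1$, and keep only the $i$th term of $V_{p+1}$:
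$$\sum_{j=0}^p|u_j'-z_{j+1}|^2\le\sum_{j=0}^p|g_i(z_j)-z_{j+1}|^2+8\ln(1/\pi_i).$$
By stationarity, $u_j'-z_{j+1}$ has the same law as $u_j-z_{p+1}$. Taking expectations and using convexity of the square gives Eq. (3). ∎

## III. Study of a hard model

We first prove part (b). In our model the spin-up stretches the attractor by a factor $e^{\lambda\tau}$. This leaves room for a complicated forcing, whose effect is then amplified by $e^{\lambda T}$ during the forecast.

Put $\beta=e^\lambda$, $n=\lfloor N/32\rfloor$ and $k=8n$, so that $N/5\le k\le N/4$. We use four groups of $k$ variables and set the remaining variables to zero. Let $\|\cdot\|$ be the root-mean-square norm on one group. Let $\rho$ be the distance between states obtained by adding the four squared group distances and taking the root. It is a constant multiple of $|x-x'|$, so we may check (H1) with $\rho$.

We use the following form of the Johnson–Lindenstrauss argument [14]. Let $\Gamma$ be a matrix with $k$ rows and independent standard Gaussian entries. For a fixed vector $y$ of Euclidean norm $|y|_2$, the Chernoff bound for $\chi^2_k$ gives

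$$\tfrac12|y|_2\le\|\Gamma y\|\le2|y|_2\tag{4}$$

except with probability $2e^{-0.3k}$. Thus Eq. (4) holds for any $2\cdot4^n$ given vectors simultaneously, except with probability $4e^{-n}<0.01$.

**The shift register.** The first group holds a string $a\in\{\pm1\}^n$, padded with zeros. If two strings differ in a fraction $\Delta$ of their places, then $\|a-a'\|^2=\Delta/2$. Define

$$d(a,a')=\min\bigl(1,\beta^\tau\sqrt\Delta\bigr).$$

Identify strings with $\mathbb F_2^n$, and let $S$ be the linear shift register of a primitive polynomial of degree $n$ [15]. It shifts the string and appends one new bit. It is invertible, and $S^t-I$ is invertible for $0<t<2^n-1$. Each step adds at most one disagreement between two distinct strings. So $t$ steps multiply $\Delta$ by at most $1+t$, and $d$ by at most $\sqrt{1+t}$.

**The stretching.** The Gaussian kernel is positive definite, so there are unit vectors $E(a)$ with $\langle E(a),E(a')\rangle=\exp(-\beta^{2\tau}\Delta)$. They satisfy $d\le|E(a)-E(a')|_2\le\sqrt2\,d$. Fix a matrix $\Gamma_0$ for which Eq. (4) holds on these vectors and their differences. Then $\psi=\Gamma_0E/2$ satisfies

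$$\|\psi(a)\|\le1,\qquad d/4\le\|\psi(a)-\psi(a')\|\le\sqrt2\,d.\tag{5}$$

Put $\psi_0=0$, and $\psi_j=\beta^{j-\tau}\psi$ for $1\le j\le\tau$.

**The dynamics.** The phase space $X\subset\mathbb B$ consists of the layers

$$P_j(a,v)=\bigl(a,\ \psi_j(a),\ \beta^{j-\tau}\mathbf 1,\ e^{iv}\bigr),\qquad 0\le j\le\tau .$$

Here $v$ is a vector of $k$ angles and $\mathbf 1=(1,\dots,1)$. The third group is a clock. Let $\omega:\{\pm1\}^n\to\mathbb R^k$ be any forcing with

$$\|\omega(a)-\omega(a')\|\le\beta\,d(a,a').\tag{6}$$

Define

$$f(P_j(a,v))=P_{j+1}(a,v)\quad(j<\tau),\qquad f(P_\tau(a,v))=P_\tau\bigl(Sa,\ \beta v+\omega(a)\bigr).$$

Let $a$ and $v$ be independent and uniform. The law $\nu$ of $P_0(a,v)$ has independent variables. The law $\mu$ of $P_\tau(a,v)$ is invariant and equals $f^\tau_*\nu$. So (H2) holds with $\delta=0$.

To check (H1), consider two states at distance $\rho$.

1. *Both lie in the last layer.* Then $d\le4\rho$. For $\tau\ge1$ this follows from Eq. (5), and for $\tau=0$ from $d=\sqrt2\|a-a'\|$. After $t$ steps the first two groups differ by at most $\beta^td/\sqrt2$ and $\sqrt2\beta^td$. The fourth differs by at most
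$$\beta^t\rho+\sum_{j<t}\beta^{t-j}\sqrt{1+j}\;d\le\beta^t(\rho+3d).$$
The total is at most $22\beta^t\rho$.

2. *Both lie in layer $j<\tau$.* For $t\le\tau-j$, only the distance in the second group changes. If $j\ge1$ it is multiplied by $\beta^t$. If $j=0$ it is at most $2\beta^t\|a-a'\|$, by Eq. (5). The total is at most $3\beta^t\rho$. Combined with case 1, this gives $66\beta^t\rho$ for all $t$.

3. *They lie in layers $j<j'$.* The clock gives $\rho\ge\beta^{j'-\tau}/2$. If $j'+t\ge\tau$, then $8\beta^t\rho\ge4$, which bounds the diameter of $X$. Otherwise $a$ and $v$ have not moved, and the distance is at most $\rho+3\beta^{j'+t-\tau}\le7\beta^t\rho$.

Hence (H1) holds with $\kappa=70$.

**The unknown forcing.** We take random linear combinations of tensor products, a device used for independent samples in Ref. [11]. Put

$$K_*=\min(K,N),\qquad r=\lfloor K_*/13000\rfloor\ge12,\qquad b=\lfloor n/r\rfloor,\qquad q=b^r .$$

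Since $n\ge N/40$, we have $b\ge160N/K_*$. Also $r\ge K_*/26000$. Therefore

$$\ln q\ge\Psi(N,K_*)/26000,\qquad T\le K_*\le26000\,r\le3.5^r\le q^{1/4}.\tag{7}$$

Choose $r$ disjoint blocks of $b$ bits. Let $F(a)\in\mathbb R^q$ be the tensor product of the blocks of $a$, each divided by $\sqrt b$. If $a$ and $a'$ differ in $d_i$ places of block $i$, then

$$\langle F(a),F(a')\rangle=\prod_{i=1}^r(1-2d_i/b).\tag{8}$$

For $y_i\in[-1,1]$ one has $1-\prod y_i\le\sum(1-y_i)$. Together with $b\ge n/2r$, this gives $|F(a)-F(a')|_2\le\min(2,\sqrt{8r\Delta})$.

Take a new Gaussian matrix $\Gamma$, independent of the initial state, and set

$$\omega=s\,\Gamma F,\qquad s=\beta\min\Bigl(\frac14,\frac{\beta^\tau}{6\sqrt r}\Bigr).$$

Call $\Gamma$ *good* if Eq. (4) holds for all differences $F(a)-F(a')$. This has probability at least $0.99$ and implies Eq. (6). The orbit is defined for every $\Gamma$, good or not.

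**The forecast error.** Let $M\le q^{1/4}$. Consider the strings $a(t)=S^ta(0)$ for $0\le t<M+T$. Their number is at most $2q^{1/4}$, which is less than $2^n-1$ because $q\le2^n$. So any two of them differ by a uniformly distributed string.

By Eq. (8), each off-diagonal entry of the Gram matrix of the vectors $F(a(t))$ then has mean square $1/q$. The squared Frobenius distance of this matrix from the identity has mean at most $4q^{-1/2}$. By Markov's inequality, its smallest eigenvalue is at least $1/2$ except with probability $16q^{-1/2}<0.01$. On this event, $F(a(M))$ is at distance at least $1/\sqrt2$ from the span of the other vectors.

Now reveal the initial state and all the values $\omega(a(t))$ with $t<M+T$ and $t\ne M$. These determine the whole record. They also determine $v(M+T)$, except for the term $\beta^{T-1}\omega(a(M))$. Conditionally, each component of that term is Gaussian, with standard deviation

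$$\sigma\ge\frac{\beta^{T-1}s}{\sqrt2}\ge\min\Bigl(\frac13,\ \epsilon\sqrt{\frac K{72r}}\Bigr)\ge13\epsilon .$$

Modulo $2\pi$, such a variable has density at most $(\sqrt{2\pi}\sigma)^{-1}+(2\pi)^{-1}\le0.56/(13\epsilon)$. A disc of radius $13\epsilon/4$ meets the unit circle in an arc of length at most $13\pi\epsilon/4$. So any forecast of a given variable in the fourth group errs by more than $13\epsilon/4$ with conditional probability at least $0.56$.

After removing the two exceptional events, this error occurs together with a good $\Gamma$ with probability more than $1/2$. Summing over the $k$ variables,

$$\mathbb E\bigl[\,|\hat x-x(M+T)|^2\,\mathbf 1_{\Gamma\text{ good}}\bigr]\ge\frac15\cdot\frac12\cdot\Bigl(\frac{13\epsilon}4\Bigr)^2>\epsilon^2 .$$

Some good $\Gamma$ therefore defines a system on which the error exceeds $\epsilon$. By Eq. (7), part (b) follows with $c=10^{-6}$. ∎

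## IV. Degrees of freedom, spin-up and models

We now prove part (a). By Lemma 1, it is enough to find a short list which contains a good model for every admissible system.

### A. The role of independent variables

The first step is a version of the low-degree approximation of Boolean functions [16]. We arrange it so that one basis serves for all ensembles $\nu$.

Let $H:[0,1]\to[-1,1]^2$ be Hilbert's space-filling curve. It satisfies $|H(s)-H(t)|^2\le80|s-t|$. Every probability on the unit disc is the image under $H$ of a probability on $[0,1]$, and the latter has a nondecreasing quantile function. Hence each $\nu$ as in (H2) is the law of

$$Z(\xi)=\bigl(H(Q_1(\xi_1)),\dots,H(Q_N(\xi_N))\bigr),$$

where $\xi$ is uniform on $[0,1]^N$ and each $Q_j:[0,1]\to[0,1]$ is nondecreasing.

Label the binary digits of $\xi$ by pairs $(j,\ell)$, with $\ell=0$ for the first digit of $\xi_j$. The Walsh functions $\chi_J$, indexed by finite sets $J$ of labels, form an orthonormal basis. Give $J$ the weight

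$$w(J)=\sum_{(j,\ell)\in J}2^{\ell/2}.$$

Let $\Pi_R$ be the projection on the functions with $w(J)\le R$, and let $m$ be their number.

**Lemma 2.** *Let $R\ge1$. Then $\ln m\le4\Psi(N,R)$. For every such $Z$ and every Lipschitz map $G:\mathbb B\to\mathbb C^N$,*
$$\|G\circ Z-\Pi_R(G\circ Z)\|_{L^2}\le\mathrm{Lip}(G)\sqrt{70/R}.$$

*Proof.* Flipping digit $(j,\ell)$ keeps $\xi_j$ in its dyadic interval of length $2^{-\ell}$. The oscillations of $Q_j$ over these intervals sum to at most 1. So the mean square change of $Z$ is at most $80\cdot2^{-\ell}/N$.

Let $\hat G_J$ be the Walsh coefficients of $G\circ Z$. The flip reverses the sign of those with $(j,\ell)\in J$, so Parseval's identity gives
$$\sum_{J\ni(j,\ell)}|\hat G_J|^2\le20\,\mathrm{Lip}(G)^2\,2^{-\ell}/N .$$
Multiplying by $2^{\ell/2}$ and summing over $(j,\ell)$ yields $\sum_Jw(J)|\hat G_J|^2\le70\,\mathrm{Lip}(G)^2$. The approximation bound follows.

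For the count, every $\theta>0$ gives $m\le e^{\theta R}\sum_Je^{-\theta w(J)}$. Hence
$$\ln m\le\theta R+N\sum_{\ell\ge0}e^{-\theta2^{\ell/2}}.$$
For $\theta\ge1$ the sum is at most $3e^{-\theta}$. For $\theta\le1$ it is at most $3(1+\ln(1/\theta))$, as one sees by separating the terms with $\theta2^{\ell/2}<1$. Take $\theta=1+\ln(N/R)$ if $R\le N$, and $\theta=N/R$ otherwise. ∎

### B. A short list of models

The forecaster never sees $\xi$ and so cannot fit Walsh coefficients. We get around this by approximating the climate and the dynamics together, and then discarding the approximate climate.

**Lemma 3.** *For positive integers $L,\Lambda,R$ there is a set $\mathcal F$ of $\Lambda$-Lipschitz maps of $\mathbb B$ into itself, with*
$$\ln|\mathcal F|\le4Nm\ln(1+\sqrt R),$$
*which has the following property. Let $\nu$ be any product of probabilities on the unit disc. Let $h,g:\mathbb B\to\mathbb B$ be $L$-Lipschitz and $\Lambda$-Lipschitz respectively, and let $W_2(h_*\nu,\mu)\le\delta$. Then some $g'\in\mathcal F$ satisfies*
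$$\|g-g'\|_{L^2(\mu)}\le6\Lambda L\sqrt{70/R}+2\Lambda\delta.\tag{9}$$

*Proof.* Put $\eta=L\sqrt{70/R}$. To each triple $(Z,h,g)$ attach the vector
$$\bigl(\Pi_R(h\circ Z),\ \Lambda^{-1}\Pi_R(g\circ h\circ Z)\bigr).$$
It lies in the ball of radius $\sqrt2$ in a real Euclidean space of dimension $4Nm$. Choose a maximal family of triples whose vectors are more than $\eta$ apart. By comparison of volumes it has at most $(1+2\sqrt2/\eta)^{4Nm}\le(1+\sqrt R)^{4Nm}$ members. Let $\mathcal F$ consist of their third components.

Any triple has its vector within $\eta$ of that of some member $(Z',h',g')$. Write $Y=h(Z(\xi))$ and $Y'=h'(Z'(\xi))$, with the same $\xi$. Lemma 2, applied to both triples, gives
$$\|Y-Y'\|_{L^2}\le3\eta,\qquad\|g(Y)-g'(Y')\|_{L^2}\le3\Lambda\eta .$$
The map $g'$ belongs to an actual triple, so it is $\Lambda$-Lipschitz. Therefore $\|g(Y)-g'(Y)\|_{L^2}\le6\Lambda\eta$. Finally, $g-g'$ is $2\Lambda$-Lipschitz, so replacing the law of $Y$ by $\mu$ costs at most $2\Lambda\delta$. ∎

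### C. Consequence for the length of the record

Form one list from the sets $\mathcal F$ for all $L,\Lambda,R$. Give each member of $\mathcal F$ the weight $\pi=(3L\Lambda R)^{-2}/|\mathcal F|$. The total weight is less than $1/2$, and the list depends only on $N$.

Put $p=\lfloor M/T\rfloor$ and apply Lemma 1 to the states $z_t=x(M-(p-t)T)$. They form a stationary orbit of $f^T$, with $z_{p+1}=x(M+T)$. This defines the method.

Now take a system as in part (a). By Kirszbraun's theorem [17], a Lipschitz map from a subset of a Euclidean space to a Euclidean space extends with the same constant. Composing with the projection onto $\mathbb B$, we extend $h=f^\tau$ and $g=f^T$ to maps of $\mathbb B$ into itself. Choose

$$L=\lceil\kappa e^{\lambda\tau}\rceil,\qquad\Lambda=\lceil\kappa e^{\lambda T}\rceil,\qquad R=\lceil10080\,L^2\Lambda^2/\epsilon^2\rceil\le2\cdot10^5\kappa^4K .$$

The right side of Eq. (9) is at most $\epsilon/2+\epsilon/4$. Equation (3) then gives

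$$\mathbb E|\hat x-x(M+T)|^2\le\frac9{16}\epsilon^2+\frac{8\ln(1/\pi)}{p+1}.$$

This is at most $\epsilon^2$ once $p+1\ge19\epsilon^{-2}\ln(1/\pi)$.

The numbers $N,R,L,\Lambda$ and $\epsilon^{-2}$ are all at most $e^{\Psi(N,R)}$, and $m\le e^{4\Psi(N,R)}$. So the required $p+1$ is at most $e^{C'\Psi(N,R)}\le e^{C\kappa^4\Psi(N,K)}$. This proves part (a). ∎

Three consequences follow, with $\kappa$ and $\lambda$ fixed and the parameters as in part (b).

- For $K\le\sqrt N$, the required length is $M=N^{\Theta(K)}$. At fixed precision, lead time and spin-up time, this is polynomial in $N$.
- The required length is exponential in $N$ precisely when $K$ is at least of order $N$, that is, when $T+\tau\ge\frac1{2\lambda}\ln(\epsilon^2N)-O(1)$.
- Inverting the first relation, with $\delta=0$, gives the worst-case forecast horizon in the range $K\le\sqrt N$, whenever that horizon is positive:
$$T=\frac1{2\lambda}\ln\frac{\epsilon^2\ln M}{\ln N}-\tau+O(1).$$

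### D. Remarks on low dimension and measurement errors

The same method can also recover Eq. (1), without (H2). For each integer $\ell\ge1$, fix a $1/\ell$-net of $\mathbb B$ with at most $(3\ell)^{2N}$ points. For each $B\ge1$, add to the list all maps that return a value attached to the nearest of $B$ centres, with centres and values in the net. Give each the weight $(3B\ell)^{-2}(3\ell)^{-4NB}$. The added weight is less than $1/2$.

If $B$ balls of radius $1/\ell$ cover the support of $\mu$, one of these maps is within $3\Lambda/\ell$ of $f^T$ there. Take $\ell=\lceil4\Lambda/\epsilon\rceil$. By Eq. (3), $O(TNB\epsilon^{-2}\ln\ell)$ observations suffice. With $B\sim\ell^{D_A}$, this is the analogue estimate at precision $\epsilon/\Lambda$, up to polynomial factors.

Exact measurements are not essential for part (a). Suppose that the observations lie in $\mathbb B$, are jointly stationary with the orbit, and have root-mean-square error $\sigma_0$. Lemma 1 applies to them directly, and the model $g'$ of Lemma 3 is $\Lambda$-Lipschitz. The triangle inequality then bounds the forecast error by $\epsilon+(\Lambda+2)\sigma_0$.

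## V. Two examples where prediction works without analogues

### A. Volume-preserving systems

Let $X$ be the torus $|x_j|=1$, and let $f$ be any volume-preserving map satisfying (H1), with arbitrary couplings among its variables. Then (H2) holds with $\tau=\delta=0$. Since $\Psi(N,K)\le K\ln(eN)$, a record of length

$$T\,(eN)^{C\kappa^4e^{2\lambda T}/\epsilon^2}$$

suffices, although $D_A=N$. For the harmonic chain discussed in Ref. [1], written in normal modes, $\lambda=0$ and the exponent does not depend on $T$. Regular and chaotic motion thus receive very different bounds.

Analogues need not exist in such a record. Take the map $x_j\mapsto x_j^2$. For $t\ne M$, the angles of $x(t)$ and $x(M)$ differ by independent uniform variables. An $\epsilon$-analogue requires these differences to lie in a Euclidean ball of radius $\pi\epsilon\sqrt N/2$, which has probability at most $(2\epsilon)^N$. So the record contains an analogue with probability at most $M(2\epsilon)^N$. For $\epsilon<1/2$ and polynomial $M$, this is exponentially small.

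### B. A strange attractor of extensive dimension

Write $x=(z,y)$, where $z$ lies on a torus of dimension $N/2$ and $y$ lies in the unit ball of $\mathbb C^{N/2}$. Use root-mean-square norms for both. Consider

$$z\mapsto\phi(z),\qquad y\mapsto\Theta(z,y),$$

where $\phi$ is any volume-preserving 2-Lipschitz map, and $\Theta$ is any map into that ball with

$$\|\Theta(z,y)-\Theta(z',y')\|\le\|z-z'\|+\tfrac12\|y-y'\| .$$

Let $\mu$ be an invariant measure whose $z$-marginal is uniform. Its dimension is at least $N/2$. For $\phi(z)_j=z_j^2$ and $\Theta=z/2+y/4$, the attractor is a product of solenoids, of dimension $3N/4$.

After $t$ steps, two values of $y$ differ by at most $2^{-t}\|y-y'\|+\frac23\,2^t\|z-z'\|$. So (H1) holds with $\kappa=2$ and $\lambda=\ln2$.

For (H2), start with $z$ uniform and $y=0$, and compare with a stationary orbit having the same $z$. After $\tau$ steps the distance is at most $2^{-\tau}$. We may therefore take $\tau=T+\lceil\log_2(32/\epsilon)\rceil$, which gives $K\le2^{12}16^T/\epsilon^4$.

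Every system in this family can thus be forecast from $N^{O(16^T/\epsilon^4)}$ observations, with $\phi$, $\Theta$ and the attractor all unknown.

## VI. Conclusions

Recurrence measures the time needed to see the present state again. A forecast needs only enough data to select an adequate model, and in high dimension this can be exponentially less. For systems with bounded error growth rate and bounded spin-up time, the cost at fixed precision and lead time is polynomial in the number of variables, whatever the attractor dimension. Chaos then dominates the cost, through the doubly exponential dependence in Eq. (2).

The result has limits. The list of models is enormous, so part (a) concerns data and does not give an efficient algorithm. The rate $\lambda$ is a uniform bound and can exceed the Lyapunov exponent. Part (b) is a worst-case statement, proved on a constructed family with integer $e^\lambda$. For $K\gg N$, the exponents in (a) and (b) differ by a factor of order $\ln(K/N)$. Finally, we have not proved that the Lorenz-96 model or the atmosphere satisfies (H1) and (H2) uniformly in $N$. For any system that does, the absence of analogues is no proof that forecasting from data is impossible.
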